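\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\P{\mathbb{P}}\def\E{\mathbb{E}}\def\m{\mathbf{m}}

\begin{document}

\begin{center}
{\large\bfseries
A Short Proof of the Attraction Criteria for\\
Quasi-Stationary Distributions of Branching Processes\\
in Brownian Environments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\narrower{\narrower
\noindent\textit{Abstract:} P.-S. Li recently determined all
quasi-stationary distributions of a subcritical stable continuous-state
branching process in a Brownian environment, and all their domains of
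attraction. We give a short proof of both theorems in full generality.
The Karlin--McGregor identity for two particles shows that an initial law
with faster exponential decay of survival has an asymptotically smaller
conditional law, in the sense of Laplace transforms. Convergence follows by
comparison with the quasi-stationary distributions themselves. Survival
probabilities are needed only on the exponential scale. The classification
and the Yaglom limit, which are inputs to the original proof of the
attraction criteria, come out as consequences.\bigskip

\noindent\textit{2020 Mathematics Subject Classification:}\newline
Primary~60J80; Secondary~60K37,~60J60.
\par}\par}

\section{Introduction and main results}

\subsection{Background}

Let $Z$ be a Markov process on $[0,\infty)$ that is eventually absorbed at
$0$. By an initial law we mean a probability measure $\mu$ on $(0,\infty)$.
Its survival probability and its conditional law at time $t$ are
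\[
 q_\mu(t):=\P_\mu(Z_t>0),\qquad
 \mu_t:=\P_\mu(Z_t\in\cdot\mid Z_t>0).
\]
If $\mu_t=\mu$ for all $t$, then $\mu$ is called a quasi-stationary
distribution (QSD). In that case $q_\mu(t)=\e^{-\rho t}$ for some $\rho>0$,
the decay rate. The two basic problems are to list the QSDs and to find, for
each of them, the initial laws $\mu$ for which it is the weak limit of
$\mu_t$. These laws form its domain of attraction.

For subcritical Galton--Watson processes, the limit from a fixed state is due
to Yaglom \cite{Yag47}, a one-parameter family of QSDs to Seneta and
Vere-Jones \cite{SVJ66}, and the domains of attraction of that family to Rubin
and Vere-Jones \cite{RVJ68}. Lambert \cite{Lam07} described the QSDs of
continuous-state branching processes. Attraction criteria involving the
logarithmic decay of the initial law appear in \cite{MPSM98,BAL22} for
Brownian motion with drift.

For branching processes in a Brownian environment, the survival asymptotics
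were found by B\"oinghoff and Hutzenthaler \cite{BH12} and by Palau and Pardo
\cite{PP17}. Li, Zheng and Zhou \cite{LZZ} obtained the conditional limit
from a fixed state in the stable case. They treat three subcritical regimes,
and in the weakly subcritical one they analyse the joint density of Brownian
motion and its exponential functional. Building on their theorem, Li
\cite{Li26} solved both of the problems above for this model.

The purpose of this paper is to give a simpler proof of Li's two theorems.
It uses no result of \cite{Li26} or \cite{LZZ}. Beyond the existence and
Markov property of the process, the only fact about the model that we quote
is its Laplace transform given the environment, formula \eqref{quenched}.

\subsection{Model and main results}

Fix $\alpha\in\mathbb R$, $c,\sigma>0$ and $\beta\in(0,1]$. The stable
continuous-state branching process in a Brownian random environment is the
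non-negative strong solution of
\[
 Z_t=Z_0+\alpha\int_0^tZ_s\,\d s+\sigma\int_0^tZ_s\,\d B_s+N_t ;
\]
see \cite[Theorem~1]{PP17}. The standard Brownian motion $B$ is the
environment, and the branching noise is
\[
 N_t=\begin{cases}
 \displaystyle\sqrt{2c}\int_0^t\sqrt{Z_s}\,\d B'_s,&\beta=1,\\[3mm]
 \displaystyle\int_0^t\int_0^\infty\int_0^{Z_{s-}}
       z\,\widetilde N(\d s,\d z,\d u),&\beta<1.
 \end{cases}
\]
Here $B'$ is a standard Brownian motion and $\widetilde N$ is a compensated
Poisson measure of intensity
$\frac{c\beta(\beta+1)}{\Gamma(1-\beta)}z^{-2-\beta}\,\d s\,\d z\,\d u$, both
independent of $B$. We assume $\m:=\alpha-\sigma^2/2<0$ and, as in
\cite{Li26}, write
\[
 \kappa_c:=-\frac{\m}{\sigma^2},\qquad
 \kappa_*:=\min(1,\kappa_c),\qquad
 \gamma(\theta):=-\m\theta-\frac12\sigma^2\theta^2 .
\]
Since $\gamma'(\theta)=\sigma^2(\kappa_c-\theta)$, the function $\gamma$ is
strictly concave, and it is an increasing bijection from $(0,\kappa_*]$ onto
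$(0,\gamma(\kappa_*)]$.

The tail and the modified Laplace transform of $\mu$ are denoted by
\[
 \bar\mu(x):=\mu([x,\infty)),\qquad
 H_\mu(\lambda):=\int_0^\infty(1-\e^{-\lambda z})\,\mu(\d z).
\]
For $a,u>0$ and $b\in\mathbb R$, Tricomi's function is
\begin{equation}\label{tricomi}
 U(a,b,u)=\frac1{\Gamma(a)}\int_0^\infty
          \e^{-ur}r^{a-1}(1+r)^{b-a-1}\,\d r .
\end{equation}
With $c_0:=2c/(\beta\sigma^2)$, define
\[
 \Phi_\kappa(\lambda):=(c_0\lambda^\beta)^{\kappa/\beta}\,
 U\Bigl(\frac\kappa\beta,\,1+\frac{2(\kappa-\kappa_c)}\beta,\,
        c_0\lambda^\beta\Bigr),
 \qquad 0<\kappa\le\kappa_*,\ \lambda>0 .
\]
The following statements are Theorems 1.1 and 1.2 of \cite{Li26}.

\begin{theorem}[Classification of the QSDs]\label{thm_qsd}
\leavevmode
\begin{itemize}
\item[\rm(i)] For each QSD $\nu$, with decay rate $\rho$, there is exactly
one $\kappa\in(0,\kappa_*]$ with $\rho=\gamma(\kappa)$, and
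$H_\nu=\Phi_\kappa$.
\item[\rm(ii)] For each $\kappa\in(0,\kappa_*]$, exactly one QSD $\nu_\kappa$
has decay rate $\gamma(\kappa)$.
\end{itemize}
\end{theorem}

Write $\Longrightarrow$ for weak convergence as $t\to\infty$, and let
$\mathcal D_\kappa$ be the set of initial laws $\mu$ such that
$\mu_t\Longrightarrow\nu_\kappa$. We read $-\log0$ as $+\infty$.

\begin{theorem}[Domains of attraction]\label{thm_doa}
Let $\mu$ be an initial law.
\begin{itemize}
\item[\rm(i)] For $0<\kappa<\kappa_*$, we have $\mu\in\mathcal D_\kappa$ if
and only if
\begin{equation}\label{tail}
 \lim_{x\to\infty}\frac{-\log\bar\mu(x)}{\log x}=\kappa .
\end{equation}
\item[\rm(ii)] We have $\mu\in\mathcal D_{\kappa_*}$ if and only if
$\int_0^\infty z^a\mu(\d z)<\infty$ for all $0<a<\kappa_*$.
\end{itemize}
\end{theorem}

\subsection{Proof strategy}

For $0<\kappa\le\kappa_*$, consider the classes of initial laws
\begin{align*}
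 \mathcal R_\kappa&:=\Bigl\{\mu:\ q_\mu(t)=\e^{-\gamma(\kappa)t+o(t)}
                      \text{ as }t\to\infty\Bigr\},\\
 \mathcal M_\kappa&:=\Bigl\{\mu:\ \int_0^\infty z^a\mu(\d z)<\infty
                      \text{ for all }0<a<\kappa\Bigr\}.
\end{align*}
As in \cite[Corollary~4.10]{Li26}, the central assertion is
$\mathcal D_\kappa=\mathcal R_\kappa$. The difficulty is that $H_{\mu_t}$ is
a ratio whose denominator $q_\mu(t)$ is known only up to a factor
$\e^{o(t)}$. Li overcomes it by locating the initial masses responsible for
survival, and by computing sharp asymptotics for the process started from
$\e^{vt}$ with Brownian bridges.

We compare two initial laws instead. Take $\mu\in\mathcal R_\kappa$ and
$\tilde\mu\in\mathcal R_{\tilde\kappa}$ with $\tilde\kappa<\kappa$. Over the
common denominator $q_\mu(t)q_{\tilde\mu}(t)$, the numerator of
$H_{\mu_t}-H_{\tilde\mu_t}$ is a $2\times2$ determinant for a dual diffusion.
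By the identity of Karlin and McGregor \cite{KM59}, only pairs of paths that
keep their order contribute to it. On such pairs we can average the two
exponents, because
\begin{equation}\label{average}
 x^by^a\le(xy)^{(a+b)/2}\qquad\text{for }0<x<y\text{ and }a<b .
\end{equation}
The numerator is therefore at most
$\exp\{-2\gamma(\frac{\kappa+\tilde\kappa}2)t+o(t)\}$. By strict concavity of
$\gamma$, this is exponentially smaller than the denominator, so the unknown
factors $\e^{o(t)}$ do no harm. Comparing $\mu$ with
$\nu_{\kappa\pm\varepsilon}$ then traps the limit points of $H_{\mu_t}$
between $\Phi_{\kappa+\varepsilon}$ and $\Phi_{\kappa-\varepsilon}$.

At $\kappa=\kappa_*$ one of the two neighbours is missing. We replace it by
the extremal function $H(\lambda)=\lambda$, which corresponds to an
infinitesimal initial mass. This step adapts the comparison with a minimal
initial state used by Ferrari and Rolla \cite{FR15} for Markov chains; the
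Heaviside initial condition plays a similar role in \cite{KPP37}.

Several ingredients are shared with \cite{Li26}. The dual diffusion and the
two-particle meeting argument occur in Lemma~4.1 there, where they give
monotonicity in the initial mass. The reduction to Kummer's equation, the
bound \eqref{upper_z}, the easy inclusion
$\mathcal D_\kappa\subset\mathcal R_\kappa$, and the use of two moment orders
in \eqref{split} also come from that paper. The main new step is the
comparison based on \eqref{average}. Together with a direct construction of
the QSDs and the endpoint argument, it removes the need for the bridge
asymptotics, Dufresne's identity, Karamata's theorem, the uniqueness and
admissibility analysis of the differential equation, and the theorem of
\cite{LZZ}.

Section \ref{sec_construction} introduces the dual diffusion and constructs
the QSDs. Section \ref{sec_survival} gives an upper and a lower bound for
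survival. Section \ref{sec_domains} proves the comparison and both theorems.
The letter $C$ denotes a positive constant that may change from line to line.
It may depend on the model and on the laws and exponents under consideration,
but not on $t$, $x$, $z$ or $\lambda$.

\section{Duality and construction of the QSDs}\label{sec_construction}

Put $S_t=\sigma B_t+\m t$, so that
$\E[\e^{\theta S_t}]=\e^{-\gamma(\theta)t}$. Palau and Pardo
\cite[Examples~2 and~3, (14) and (16)]{PP17} show that, for $z,\lambda,t>0$,
almost surely,
\begin{equation}\label{quenched}
 \E_z\bigl[\exp\{-\lambda\e^{-S_t}Z_t\}\bigm|S\bigr]
 =\exp\Bigl\{-z\Bigl(\lambda^{-\beta}
   +c\beta\int_0^t\e^{-\beta S_s}\,\d s\Bigr)^{-1/\beta}\Bigr\}.
\end{equation}
For $t>0$, $\lambda\in(0,\infty]$ and measurable $F\ge0$ on $(0,\infty)$,
define
\begin{equation}\label{def_Q}
 Q_t^\lambda:=\e^{S_t}\Bigl(\lambda^{-\beta}
      +c\beta\int_0^t\e^{\beta S_s}\,\d s\Bigr)^{-1/\beta},
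 \qquad T_tF(\lambda):=\E[F(Q_t^\lambda)],
\end{equation}
where $\infty^{-\beta}=0$. Note that $Q_t^\lambda\uparrow Q_t^\infty<\infty$
as $\lambda\uparrow\infty$. Since \eqref{quenched} is conditional on $S$, we
may replace $\lambda$ there by $\lambda\e^{S_t}$. The reversed path
$(S_t-S_{t-s})_{s\le t}$ has the law of $(S_s)_{s\le t}$, so we obtain
$\E_\mu[1-\e^{-\lambda Z_t}]=T_tH_\mu(\lambda)$. Letting
$\lambda\uparrow\infty$ gives
\begin{equation}\label{duality}
 q_\mu(t)=T_tH_\mu(\infty),\qquad
 H_{\mu_t}(\lambda)=\frac{T_tH_\mu(\lambda)}{T_tH_\mu(\infty)} .
\end{equation}

Splitting the integral in \eqref{def_Q} at time $s$ shows that
$Q^\lambda_{s+t}$ is given by the same formula with starting point
$Q_s^\lambda$ and path $S_{s+\cdot}-S_s$. Hence $T_{s+t}F=T_s(T_tF)$ on
$(0,\infty]$. For finite $\lambda$ we have $Q_0^\lambda=\lambda$ and
$\d\log Q_t^\lambda=\d S_t-c(Q_t^\lambda)^\beta\,\d t$. Thus $Q^\lambda$ is a
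diffusion on $(0,\infty)$ with generator
\[
 \mathcal L=\frac{\sigma^2}2\Bigl(\lambda\frac{\d}{\d\lambda}\Bigr)^2
            +(\m-c\lambda^\beta)\,\lambda\frac{\d}{\d\lambda}.
\]

\begin{lemma}\label{lem_existence}
For each $0<\kappa\le\kappa_*$ there is a QSD $\nu_\kappa$ with
$H_{\nu_\kappa}=\Phi_\kappa$ and decay rate $\gamma(\kappa)$. For each
$\lambda>0$, the map $\kappa\mapsto\Phi_\kappa(\lambda)$ is continuous on
$(0,\kappa_*]$.
\end{lemma}

\begin{proof}
Put $p=\kappa/\beta$, $p'=(2\kappa_c-\kappa)/\beta>0$ and
$u=c_0\lambda^\beta$. Then $\Phi_\kappa(\lambda)=u^pw(u)$ with
$w=U(p,1+p-p',\cdot)$. Kummer's transformation
$U(a,b,u)=u^{1-b}U(a-b+1,2-b,u)$ \cite[(13.2.40)]{DLMF} and the substitution
$s=ur$ in \eqref{tricomi} give
\begin{equation}\label{mixture}
 \Phi_\kappa(\lambda)=\int_0^\infty
   \Bigl(1+\frac{s}{c_0\lambda^\beta}\Bigr)^{-p}\,
   \frac{s^{p'-1}\e^{-s}}{\Gamma(p')}\,\d s .
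\end{equation}
Dominated convergence yields the continuity in $\kappa$, as well as
$\Phi_\kappa(0+)=0$ and $\Phi_\kappa(\infty)=1$. For $k>0$,
\[
 \frac{\d}{\d\lambda}(1+k\lambda^{-\beta})^{-p}
 =\kappa k\,\lambda^{\kappa-1}(k+\lambda^\beta)^{-p-1}.
\]
As $\kappa,\beta\le1$, this is a product of completely monotone functions.
Therefore $1-(1+k\lambda^{-\beta})^{-p}$ is completely monotone, and by
\eqref{mixture} so is $1-\Phi_\kappa$. By Bernstein's theorem
\cite[Section~XIII.4]{Fel71}, $1-\Phi_\kappa$ is the Laplace transform of a
measure $\nu_\kappa$ on $[0,\infty)$. The two boundary values show that
$\nu_\kappa$ is a probability measure on $(0,\infty)$.

With $\vartheta=u\,\d/\d u$, we have
$\mathcal L+\gamma(\kappa)
=\frac12\sigma^2\beta^2[(\vartheta-p)(\vartheta-p')-u\vartheta]$. Hence
\[
 (\mathcal L+\gamma(\kappa))\Phi_\kappa
 =\tfrac12\sigma^2\beta^2u^{p+1}\bigl[uw''+(1+p-p'-u)w'-pw\bigr]=0,
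\]
the last equality being Kummer's equation for $w$ \cite[(13.2.1)]{DLMF}.
So $\e^{\gamma(\kappa)t}\Phi_\kappa(Q_t^\lambda)$ is a local martingale. It is
bounded on bounded time intervals, whence
$T_t\Phi_\kappa(\lambda)=\e^{-\gamma(\kappa)t}\Phi_\kappa(\lambda)$. Monotone
convergence extends this to $\lambda=\infty$. By \eqref{duality},
$\nu_\kappa$ is a QSD with decay rate $\gamma(\kappa)$.
\end{proof}

\section{Survival estimates}\label{sec_survival}

We will use three elementary properties of $H_\mu$. For $x>0$ and
$0<a,\delta\le1$,
\begin{equation}\label{elementary}
 H_\mu(\delta x)\ge\delta H_\mu(x),\quad
 H_\mu(1/x)\ge\tfrac12\bar\mu(x),\quad
 H_\mu(x)\le x^a\!\int_0^\infty\! z^a\mu(\d z).
\end{equation}
They follow, in order, from concavity, from $1-\e^{-1}>1/2$, and from
$1-\e^{-y}\le y^a$. The lower bound in the next lemma is proved by the usual
exponential tilting of large deviation theory.

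\begin{lemma}\label{lem_bounds}
Let $t\ge1$.
\begin{itemize}
\item[\rm(i)] For $0<\theta\le1$, we have
$\E[(Q_t^\infty)^\theta]\le C\e^{-\gamma(\theta)t}$, and so
\begin{equation}\label{upper_z}
 \P_z(Z_t>0)\le Cz^\theta\e^{-\gamma(\theta)t},\qquad z>0 .
\end{equation}
\item[\rm(ii)] For $0<\theta\le\kappa_*$ and every initial law $\mu$,
\begin{equation}\label{lower}
 q_\mu(t)\ge\e^{-\gamma(\theta)t-C\sqrt t}\,x^\theta H_\mu(1/x),
 \qquad\text{where }x=\e^{\gamma'(\theta)t}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{def_Q}, $Q_t^\infty\le Q_1^\infty\e^{S_t-S_1}$. The two factors
are independent, and
$Q_1^\infty\le(c\beta)^{-1/\beta}\exp\{2\sup_{s\le1}|S_s|\}$ has finite
moments. This gives the first bound. The second follows from \eqref{duality}
and \eqref{elementary}.

(ii) Put $v=\gamma'(\theta)\ge0$ and
$\d\widetilde\P=\e^{\theta S_t+\gamma(\theta)t}\,\d\P$. By Girsanov's theorem,
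$(S_s+vs)/\sigma$, $s\le t$, is a standard Brownian motion under
$\widetilde\P$. By scaling, the $\widetilde\P$-probability of
\[
 A:=\bigl\{|S_s+vs|\le\sqrt t\ \text{ for all }s\le t\bigr\}
\]
is a positive number that does not depend on $t$. Hence
\[
 \P(A)=\widetilde\E\bigl[\e^{-\theta S_t-\gamma(\theta)t};A\bigr]
 \ge x^\theta\e^{-\gamma(\theta)t-C\sqrt t}.
\]
On $A$ we have $S_t\ge-vt-\sqrt t$ and $S_s\le\sqrt t$ for $s\le t$, so
\[
 Q_t^\infty\ge x^{-1}\e^{-2\sqrt t}(c\beta t)^{-1/\beta}
           \ge x^{-1}\e^{-C\sqrt t}.
\]
Now \eqref{duality} and \eqref{elementary} give
$q_\mu(t)\ge\P(A)\,\e^{-C\sqrt t}H_\mu(1/x)$.
\end{proof}

\begin{corollary}\label{cor_rates}
Let $0<\kappa\le\kappa_*$.
\begin{itemize}
\item[\rm(i)] Every initial law satisfies
$q_\mu(t)\ge\e^{-\gamma(\kappa_*)t+o(t)}$.
\item[\rm(ii)] If $\mu\in\mathcal M_\kappa$, then
$q_\mu(t)\le\e^{-\gamma(\kappa)t+o(t)}$.
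\item[\rm(iii)] $\mathcal R_\kappa\subset\mathcal M_\kappa$.
\end{itemize}
In particular, $\mathcal R_{\kappa_*}=\mathcal M_{\kappa_*}$.
\end{corollary}

\begin{proof}
For (i), take $\theta=\kappa_*$ in \eqref{lower}. Either $\theta=\kappa_c$
and $x=1$, or $\theta=1$ and $x\ge1$. In both cases
$x^\theta H_\mu(1/x)\ge H_\mu(1)>0$. For (ii), integrate \eqref{upper_z}
against $\mu$ and let $\theta\uparrow\kappa$. For (iii), let
$\mu\in\mathcal R_\kappa$ and $0<\theta<\kappa$. By \eqref{elementary} and
\eqref{lower}, with $x=\e^{\gamma'(\theta)t}$,
\[
 x^\theta\bar\mu(x)\le2\,q_\mu(t)\,\e^{\gamma(\theta)t+C\sqrt t}
 \longrightarrow0 ,\qquad t\to\infty.
\]
Since $\gamma'(\theta)>0$, this says that $\bar\mu(x)=o(x^{-\theta})$ as
$x\to\infty$. As $\theta<\kappa$ is arbitrary, $\mu\in\mathcal M_\kappa$.
\end{proof}

\section{Proof of the classification and the attraction criteria}
\label{sec_domains}

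Subsection \ref{sub_comparison} compares conditional laws. Subsection
\ref{sub_criterion} deduces that $\mathcal D_\kappa=\mathcal R_\kappa$ and
classifies the QSDs. Subsection \ref{sub_tails} describes $\mathcal R_\kappa$
by the tail of the initial law.

\subsection{Comparison of conditional laws}\label{sub_comparison}

\begin{lemma}[Two-particle estimate]\label{lem_two}
Let $F,G:(0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with at
most linear growth. For $t\ge1$ and $0<\lambda<\infty$, put
\[
 W_t(\lambda):=T_tF(\lambda)\,T_tG(\infty)-T_tG(\lambda)\,T_tF(\infty).
\]
\begin{itemize}
\item[\rm(i)] If $F/G$ is nondecreasing, then $W_t(\lambda)\le0$.
\item[\rm(ii)] If $F(x)\le Cx^b$ and $G(x)\le Cx^a$ for all $x>0$, where
$0<a<b\le1$, then
\[
 W_t(\lambda)\le C\exp\Bigl\{-2\gamma\Bigl(\frac{a+b}2\Bigr)t\Bigr\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\lambda'\in(\lambda,\infty)$. Let $X$ and $Y$ be independent copies of
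$Q^\lambda$ and $Q^{\lambda'}$, and let $\tau$ be the first time they meet.
Put $\Delta(x,y)=F(x)G(y)-G(x)F(y)$. By Lemma \ref{lem_bounds}(i),
$\Delta(X_t,Y_t)$ is integrable. On $\{\tau\le t\}$, the strong Markov
property makes $X_t$ and $Y_t$ independent and identically distributed given
the past at time $\tau$. Since $\Delta$ is antisymmetric,
$\E[\Delta(X_t,Y_t);\tau\le t]=0$. This gives the Karlin--McGregor identity
\begin{equation}\label{KM}
 T_tF(\lambda)\,T_tG(\lambda')-T_tG(\lambda)\,T_tF(\lambda')
 =\E[\Delta(X_t,Y_t);\tau>t].
\end{equation}
On $\{\tau>t\}$ we have $X_t<Y_t$, because the paths are continuous. In case
(i), it follows that the right side of \eqref{KM} is at most $0$. In case
(ii), put $\theta=(a+b)/2$. By \eqref{average} and Lemma
\ref{lem_bounds}(i), the right side is at most
\[
 C\,\E[X_t^bY_t^a;X_t<Y_t]
 \le C\,\E[X_t^\theta]\,\E[Y_t^\theta]
 \le C\bigl(\E[(Q_t^\infty)^\theta]\bigr)^2
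 \le C\e^{-2\gamma(\theta)t},
\]
uniformly in $\lambda'$. In both cases, let $\lambda'\uparrow\infty$ and use
monotone convergence.
\end{proof}

\begin{proposition}[Comparison]\label{prop_comparison}
Let $0<\tilde\kappa<\kappa\le\kappa_*$, $\mu\in\mathcal R_\kappa$ and
$\tilde\mu\in\mathcal R_{\tilde\kappa}$. Then
\[
 \limsup_{t\to\infty}\,
 \bigl(H_{\mu_t}(\lambda)-H_{\tilde\mu_t}(\lambda)\bigr)\le0,
 \qquad\lambda>0 .
\]
\end{proposition}

\begin{proof}
Put $a=\tilde\kappa-\varepsilon$ and $b=\kappa-\varepsilon$. Since $\gamma$ is
strictly concave and continuous, we can choose
$\varepsilon\in(0,\tilde\kappa)$ so small that
\[
 \delta:=2\gamma\Bigl(\frac{a+b}2\Bigr)-\gamma(\kappa)-\gamma(\tilde\kappa)>0 .
\]
Corollary \ref{cor_rates}(iii) and \eqref{elementary} give
$H_\mu(x)\le Cx^b$ and $H_{\tilde\mu}(x)\le Cx^a$. By \eqref{duality} and
Lemma \ref{lem_two}(ii) with $F=H_\mu$ and $G=H_{\tilde\mu}$,
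\[
 H_{\mu_t}(\lambda)-H_{\tilde\mu_t}(\lambda)
 =\frac{W_t(\lambda)}{q_\mu(t)\,q_{\tilde\mu}(t)}
 \le\e^{-\delta t+o(t)} .\qedhere
\]
\end{proof}

The next lemma supplies the lower bound at the endpoint.

\begin{lemma}\label{lem_endpoint}
For every initial law $\mu$ and every $\lambda>0$,
\[
 \liminf_{t\to\infty}H_{\mu_t}(\lambda)\ge\Phi_{\kappa_*}(\lambda).
\]
\end{lemma}

\begin{proof}
For $s\ge1$, put
\[
 M(s):=\E[Q_s^\infty],\qquad
 \Psi_s(\lambda):=\frac{\E[Q_s^\lambda]}{M(s)},\qquad
 \Psi:=\sup_{s\ge1}\Psi_s .
\]
Let $t\ge s$, $F(x)=x$ and $G=H_{\mu_{t-s}}$. By \eqref{elementary}, $F/G$ is
nondecreasing. The Markov property gives $(\mu_{t-s})_s=\mu_t$, so Lemma
\ref{lem_two}(i) and \eqref{duality} yield $\Psi_s\le H_{\mu_t}$. Therefore
$\Psi\le\liminf_{t\to\infty}H_{\mu_t}$ for every $\mu$. The choice
$\mu=\nu_{\kappa_*}$ shows that $\Psi\le\Phi_{\kappa_*}$, and it remains to
prove that these two functions are equal.

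By the semigroup property,
\[
 M(n+1)=M(n)\,T_1\Psi_n(\infty)\le M(n)\,T_1\Psi(\infty),\qquad n\ge1.
\]
On the other hand, $M(n)\ge\E[1-\e^{-Q_n^\infty}]=q_{\delta_1}(n)
\ge\e^{-\gamma(\kappa_*)n+o(n)}$ by Corollary \ref{cor_rates}(i). It follows
that
\[
 T_1\Psi(\infty)\ge\e^{-\gamma(\kappa_*)}=T_1\Phi_{\kappa_*}(\infty).
\]
Since $\Psi\le\Phi_{\kappa_*}$, we get
$\Psi(Q_1^\infty)=\Phi_{\kappa_*}(Q_1^\infty)$ almost surely.

The law of $Q_1^\infty$ charges every open interval of $(0,\infty)$. Indeed,
Wiener measure has full support, and $Q_1^\infty$ is a continuous functional
of $(S_s)_{s\le1}$. Its value at the path $s\mapsto ks$ is
$(c\beta\int_0^1\e^{-\beta ks}\,\d s)^{-1/\beta}$, which runs through
$(0,\infty)$ as $k$ runs through $\mathbb R$. Thus the nondecreasing function
$\Psi$ agrees with the continuous function $\Phi_{\kappa_*}$ on a dense set,
and hence everywhere.
\end{proof}

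\subsection{The survival-rate criterion and proof of
Theorem \ref{thm_qsd}}\label{sub_criterion}

In the next statement, $\nu_\kappa$ is the QSD constructed in Lemma
\ref{lem_existence}.

\begin{proposition}\label{prop_criterion}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $0<\kappa\le\kappa_*$ and $\mu\in\mathcal R_\kappa$, then
$\mu_t\Longrightarrow\nu_\kappa$.
\item[\rm(ii)] If $\mu_t\Longrightarrow\nu$ for a probability measure $\nu$ on
$(0,\infty)$, then $\mu\in\mathcal R_\kappa$ for the unique
$\kappa\in(0,\kappa_*]$ with $q_\nu(1)=\e^{-\gamma(\kappa)}$.
\end{itemize}
In particular, $\mathcal D_\kappa=\mathcal R_\kappa$ for all
$0<\kappa\le\kappa_*$.
\end{proposition}

\begin{proof}
(i) We have $\nu_\theta\in\mathcal R_\theta$ for all $\theta\in(0,\kappa_*]$.
Fix $\lambda>0$. Proposition \ref{prop_comparison}, applied to the pairs
$(\mu,\nu_a)$ and $(\nu_b,\mu)$, gives
\begin{align*}
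 \limsup_{t\to\infty}H_{\mu_t}(\lambda)&\le\Phi_a(\lambda),
   \qquad 0<a<\kappa,\\
 \liminf_{t\to\infty}H_{\mu_t}(\lambda)&\ge\Phi_b(\lambda),
   \qquad \kappa<b\le\kappa_* .
\end{align*}
Let $a\uparrow\kappa$. If $\kappa<\kappa_*$, let $b\downarrow\kappa$; if
$\kappa=\kappa_*$, use Lemma \ref{lem_endpoint} in place of the second line.
By the continuity in Lemma \ref{lem_existence},
$H_{\mu_t}(\lambda)\to\Phi_\kappa(\lambda)$. So the Laplace transforms of
$\mu_t$ converge to that of $\nu_\kappa$, which implies weak convergence.

(ii) By the Markov property, \eqref{duality} and bounded convergence,
\[
 \frac{q_\mu(n+1)}{q_\mu(n)}=T_1H_{\mu_n}(\infty)
 \longrightarrow T_1H_\nu(\infty)=q_\nu(1)=:\e^{-\rho}.
\]
Here $0<\rho<\infty$, because $0<H_\nu<1$ on $(0,\infty)$. Multiplying these
ratios and using the monotonicity of $q_\mu$, we get
$q_\mu(t)=\e^{-\rho t+o(t)}$. Corollary \ref{cor_rates}(i) gives
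$\rho\le\gamma(\kappa_*)$, so $\rho=\gamma(\kappa)$ for a unique
$\kappa\in(0,\kappa_*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_qsd}]
Let $\nu$ be a QSD with decay rate $\rho$. Its conditional law equals $\nu$ at
all times. By Proposition \ref{prop_criterion}(ii), $\rho=\gamma(\kappa)$ for
a unique $\kappa\in(0,\kappa_*]$, and part (i) of that proposition gives
$\nu=\nu_\kappa$. This proves (i) and the uniqueness in (ii). Existence is
Lemma \ref{lem_existence}.
\end{proof}

\subsection{Initial tails and proof of Theorem \ref{thm_doa}}
\label{sub_tails}

\begin{lemma}\label{lem_tail}
Let $0<\kappa<\kappa_*$. Then $\mu\in\mathcal R_\kappa$ if and only if
\eqref{tail} holds.
\end{lemma}

\begin{proof}
Assume \eqref{tail}. Then $\mu\in\mathcal M_\kappa$, so
$q_\mu(t)\le\e^{-\gamma(\kappa)t+o(t)}$ by Corollary \ref{cor_rates}(ii). The
matching lower bound is \eqref{lower} with $\theta=\kappa$, since there
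$x^\kappa H_\mu(1/x)\ge\frac12x^\kappa\bar\mu(x)=\e^{o(t)}$.

Now assume $\mu\in\mathcal R_\kappa$. Then $\mu\in\mathcal M_\kappa$ by
Corollary \ref{cor_rates}(iii). By Markov's inequality, the lower limit of the
ratio in \eqref{tail} is at least $\kappa$. For the upper limit, fix
$0<\varepsilon<\min(\kappa,\kappa_*-\kappa)$ and
$a\in(\kappa-\varepsilon,\kappa)$, and put $v=\gamma'(\kappa+\varepsilon)>0$
and $x=\e^{vt}$. Use \eqref{upper_z} with $\theta=\kappa+\varepsilon$ for
$z<x$, and with $\theta=\kappa-\varepsilon$ for $z\ge x$. Since $\mu$ has a
finite moment of order $a$, we obtain
\begin{equation}\label{split}
\begin{aligned}
 q_\mu(t)
 &\le C\e^{-\gamma(\kappa+\varepsilon)t}
        \int_{z<x}z^{\kappa+\varepsilon}\mu(\d z)
     +C\e^{-\gamma(\kappa-\varepsilon)t}
        \int_{z\ge x}z^{\kappa-\varepsilon}\mu(\d z)\\
 &\le C\e^{-\gamma(\kappa+\varepsilon)t}x^{\kappa+\varepsilon-a}
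     +C\e^{-\gamma(\kappa-\varepsilon)t}\,
        \bar\mu(x)^{1-(\kappa-\varepsilon)/a},
\end{aligned}
\end{equation}
where H\"older's inequality was applied to the second integral. The first term
on the last line equals
\[
 C\exp\bigl\{-\bigl[\gamma(\kappa)+\tfrac12\sigma^2\varepsilon^2
                    -(\kappa-a)v\bigr]t\bigr\},
\]
which is $o(q_\mu(t))$ if $a$ is close enough to $\kappa$. The second term is
then at least $q_\mu(t)/2$ for large $t$. Taking logarithms, letting
$t\to\infty$ and then $a\uparrow\kappa$, we find
\[
 \limsup_{x\to\infty}\frac{-\log\bar\mu(x)}{\log x}
 \le\kappa\,\frac{\gamma(\kappa)-\gamma(\kappa-\varepsilon)}
                 {\varepsilon\,\gamma'(\kappa+\varepsilon)} .
\]
Since $\gamma'(\kappa)>0$, the right side tends to $\kappa$ as
$\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_doa}]
By Proposition \ref{prop_criterion}, $\mathcal D_\kappa=\mathcal R_\kappa$.
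Part (i) is now Lemma \ref{lem_tail}, and part (ii) is the identity
$\mathcal R_{\kappa_*}=\mathcal M_{\kappa_*}$ of Corollary \ref{cor_rates}.
\end{proof}

\begin{remark}[Fixed initial states]
Taking $\mu=\delta_z$ in Theorem \ref{thm_doa}(ii) recovers
\cite[Theorem~1.1]{LZZ}: the Yaglom limit exists, does not depend on $z$, and
has Laplace transform $1-\Phi_{\kappa_*}$. The subcritical regimes were
distinguished only once above, in the proof of Corollary \ref{cor_rates}(i).
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BAL22} I. Ben-Ari and S. Lee. Quasi-limiting behavior of drifted
Brownian motion. \textit{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{19}
(2022), 813--838.

\bibitem{BH12} C. B\"oinghoff and M. Hutzenthaler. Branching diffusions in
random environment. \textit{Markov Process. Related Fields} \textbf{18}
(2012), 269--310.

\bibitem{Fel71} W. Feller. \textit{An Introduction to Probability Theory and
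Its Applications}, Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem{FR15} P. A. Ferrari and L. T. Rolla. Yaglom limit via Holley
inequality. \textit{Braz. J. Probab. Stat.} \textbf{29} (2015), 413--426.

\bibitem{KM59} S. Karlin and J. McGregor. Coincidence probabilities.
\textit{Pacific J. Math.} \textbf{9} (1959), 1141--1164.

\bibitem{KPP37} A. Kolmogorov, I. Petrovskii and N. Piskunov. \'Etude de
l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et
son application \`a un probl\`eme biologique. \textit{Bull. Univ. \'Etat
Moscou, S\'er. Int. A} \textbf{1} (1937), 1--25.

\bibitem{Lam07} A. Lambert. Quasi-stationary distributions and the
continuous-state branching process conditioned to be never extinct.
\textit{Electron. J. Probab.} \textbf{12} (2007), 420--446.

\bibitem{Li26} P.-S. Li. Domains of attraction for quasi-stationary
distributions of branching processes in random environments.
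arXiv:2609.27122, 2026.

\bibitem{LZZ} P.-S. Li, X. Zheng and X. Zhou. Yaglom limits of
continuous-state branching processes in Brownian random environment.
arXiv:2605.27949, 2026.

\bibitem{MPSM98} S. Mart\'inez, P. Picco and J. San Mart\'in. Domain of
attraction of quasi-stationary distributions for the Brownian motion with
drift. \textit{Adv. Appl. Probab.} \textbf{30} (1998), 385--408.

\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions},
Chapter~13. \url{https://dlmf.nist.gov/13}.

\bibitem{PP17} S. Palau and J. C. Pardo. Continuous state branching processes
in random environment: the Brownian case. \textit{Stochastic Process. Appl.}
\textbf{127} (2017), 957--994.

\bibitem{RVJ68} H. Rubin and D. Vere-Jones. Domains of attraction for the
subcritical Galton--Watson branching process. \textit{J. Appl. Probab.}
\textbf{5} (1968), 216--219.

\bibitem{SVJ66} E. Seneta and D. Vere-Jones. On quasi-stationary distributions
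in discrete-time Markov chains with a denumerable infinity of states.
\textit{J. Appl. Probab.} \textbf{3} (1966), 403--434.

\bibitem{Yag47} A. M. Yaglom. Certain limit theorems of the theory of
branching random processes. \textit{Dokl. Akad. Nauk SSSR} \textbf{56} (1947),
795--798.

\end{thebibliography}

\end{document}
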